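# The complete O(α) correction to the q² moments in inclusive semileptonic B decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the complete $O(\alpha)$ correction to the partonic $q^2$ spectrum of $\bar B\to X_c\ell\bar\nu$, for $\ell=e,\mu$. The result is a closed expression in logarithms and dilogarithms, exact in $m_c/m_b$, and it determines the $q^2$ moments for any lower cut $q^2_{\rm cut}\gg m_\ell^2$. For the first three central moments, the terms without a lepton-mass logarithm are as large as the on-shell $O(\alpha_s^2\beta_0)$ corrections. Omitting them overestimates the QED effect by about 20% for electrons and by 70–90% for muons.

## 1 Introduction

The moments of the dilepton invariant mass $q^2$, proposed as a route to $|V_{cb}|$ in [1] and measured by Belle and Belle II [2], are now a standard input of inclusive fits. Finauri and Gambino [3] computed the $O(\alpha_s^2\beta_0)$ corrections to the moments with a lower cut on $q^2$ and showed that the data sharpen the determination of $\rho_D^3$. The QCD prediction has since been completed at $O(\alpha_s^2)$ [4]. It also includes the $O(\alpha_s/m_b^3)$ terms [5] and the tree-level power corrections through $1/m_b^5$ [6]. A recent fit using all of these quotes $|V_{cb}|$ with an uncertainty of 0.7% [7].

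Electromagnetic effects are less well known. The closest earlier work is that of Bigi, Bordone, Gambino, Haisch and Piccione [8]. They derived the one-loop and real-emission matrix elements for $b\to ce\bar\nu$ and integrated them numerically, giving results for the total width and the electron energy spectrum. They found small but relevant differences from PHOTOS [9], which the experiments use to subtract radiation. To our knowledge the $O(\alpha)$ correction to the $q^2$ spectrum and its moments has not been published. It cannot be inferred from the QCD results, because a photon can connect the lepton to either quark.

Here we obtain this correction analytically. At fixed $q^2$, the only denominator of the real-emission rate that depends on the lepton direction is $p_\ell\cdot k$, so the average over that direction is elementary. The remaining phase space can be described by the same variable as the virtual correction, together with a radial variable on which the integrand depends through powers only.

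Sec. 2 contains the derivation, the result, Eqs. (2.3) and (2.18)–(2.21), and its checks. In Sec. 3 we evaluate the corrections to the moments, and in Sec. 4 we summarise.

## 2 The calculation

We set $m_b=1$ and write $\rho=m_c^2$, $m=m_\ell$ and $y_{ij}=2p_i\cdot p_j$. All masses are on-shell. The observable is
$$\kappa=q^2=(p_\ell+p_\nu)^2 ,$$
with photons summed over and not recombined with the lepton. We work at leading power in $1/m_b$ and drop terms that vanish as $m\to0$ at fixed $\kappa$. Let
$$\sigma=1-\rho,\quad H=\sigma-\kappa,\quad G=\sigma+\kappa,\quad \lambda=\sqrt{H^2-4\kappa\rho},\quad s_\pm=\tfrac12(1+\rho-\kappa\pm\lambda),$$
so that $s_+s_-=\rho$ and $(1-s_+)(1-s_-)=\kappa$. For $s_-\le s\le s_+$ we define
$$c=s-\rho,\qquad g=c+\kappa,\qquad T=c(\sigma-c),\qquad D=(s_+-s)(s-s_-). \tag{2.1}$$
Integrals over $s$ always run from $s_-$ to $s_+$.

At tree level $s=(p_c+p_\ell)^2$, $y_{c\ell}=c$ and $y_{b\ell}=g$. The squared amplitude is proportional to $y_{b\nu}y_{c\ell}=T$. With $\Gamma_0=G_F^2|V_{cb}|^2m_b^5/(192\pi^3)$, the spectrum is $12\Gamma_0T_0$, where
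$$T_0=\int ds\,T=\frac{\lambda\Theta}{6},\qquad \Theta=\sigma^2+(1+\rho)\kappa-2\kappa^2 . \tag{2.2}$$

### 2.1 Decomposition into dipoles

We use the operator $(\bar c\gamma^\mu P_Lb)(\bar\ell\gamma_\mu P_L\nu)$ and the photon propagator $1/(k^2-m_\gamma^2)-1/(k^2-\Lambda^2)$. If $G_F$ is taken from muon decay, the $O(\alpha)$ electroweak correction is that of this local theory with $\Lambda=M_W$, multiplied in the rate by $1+(2\alpha/\pi)\ln(M_Z/M_W)$ [10]. This amounts to setting $\Lambda=M_Z$. It is equivalent to using the $\overline{\rm MS}$ coefficient $1+\frac{\alpha}{2\pi}[\ln(M_Z^2/\mu^2)-\frac{11}6]$ [8, 11]. The regulator is four-dimensional, so Fierz identities hold.

The correction is a quadratic form $F(Q_c,Q_\ell)$ in the charges, with $Q_b=Q_c+Q_\ell$. It is therefore fixed by the three cases in which one fermion is neutral:
$$F=Q_bQ_c\,F(1,0)+Q_bQ_\ell\,F(0,1)-Q_cQ_\ell\,F(1,-1).$$
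The physical weights are $-\frac29$, $\frac13$ and $\frac23$. The first case is the known one-loop QCD correction [12, 5], $\Gamma_0(\alpha_sC_F/\pi)S^{(0,1)}$, with $\alpha_sC_F\to\alpha$. With $L=\ln(\kappa/m^2)$ we can thus write
$$\frac{d\Gamma}{d\kappa}=12\Gamma_0\Big\{T_0+\frac{\alpha}{2\pi}\Big[L\,\Phi+\frac13\Psi_b+\frac23\Psi_c\Big]\Big\}-\frac29\,\frac{\alpha}{\pi}\,\Gamma_0S^{(0,1)} . \tag{2.3}$$
Here $L\Phi+\Psi_b$ and $L\Phi+\Psi_c$ come from the $b\ell$ and $c\ell$ dipoles.

As in the QCD corrections to nonleptonic decays [13], a Fierz transformation places the two charged fermions in one bilinear. For the $b\ell$ dipole this is the vector current $\bar\ell\gamma^\mu P_Lb$. For the $c\ell$ dipole it is the scalar density $\bar cP_R\ell^c$.

### 2.2 Virtual and soft corrections

Consider a vertex $\mathcal V$ with incoming momentum $p_1$ and outgoing momentum $p_2$, of masses $M$ and $m$. With $P=xp_1+(1-x)p_2$, Feynman parametrisation gives
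$$\delta\mathcal V=\frac{\alpha}{4\pi}\int_0^1\!dx\Big\{-\frac{2p_1\!\cdot p_2}{P^2}\,\mathcal V\ln\frac{P^2}{m_\gamma^2}+2\,\frac{\not p_1\not P\,\mathcal V+\mathcal V\not P\not p_2}{P^2}-\frac{\gamma^\alpha\not P\,\mathcal V\not P\gamma_\alpha}{2P^2}+\frac{\gamma^\alpha\gamma^\beta\mathcal V\gamma_\beta\gamma_\alpha}{4}\Big[\ln\frac{\Lambda^2}{P^2}-\frac12\Big]\Big\}. \tag{2.4}$$
Put $r=2p_1\cdot p_2/M^2$, $l=\ln(rM/m)$ and $j=\ln r/(r-1)$. For $m\to0$ the integrals are
$$M^2\!\int\! dx\,\frac{\{1,x,x^2\}}{P^2}=\Big\{\frac{2l}{r},\ j,\ \frac{1-rj}{1-r}\Big\},\qquad \int\! dx\ln\frac{P^2}{M^2}=rj-2,$$
$$\int\! dx\,\frac{2p_1\!\cdot p_2}{P^2}\ln\frac{P^2}{m_\gamma^2}=2l\ln\frac{M^2}{m_\gamma^2}-2l^2+4l\ln r+2\,{\rm Li}_2(1-r).$$
Each charged leg contributes half of
$$\delta Z_i=-\frac{\alpha}{4\pi}\Big[\ln\frac{\Lambda^2}{m_i^2}+2\ln\frac{m_\gamma^2}{m_i^2}+\frac92\Big].$$
Photons of energy below $\Delta E$ in the rest frame of the charged quark give the standard relative correction to the rate [14],
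$$\frac\alpha\pi\Big[2(l-1)\ln\frac{2\Delta E}{m_\gamma}+1+l-l^2-\frac{\pi^2}6\Big].$$

The sum replaces $T$ by $T+\frac{\alpha}{2\pi}V_i$. It is convenient to introduce
$$\ell_b=\ln\frac{g^2}{\kappa},\qquad \ell_c=\ln\frac{c^2}{\kappa\rho}.$$
For the $b\ell$ dipole $r=g$ and $l=(L+\ell_b)/2$, and
$$V_b=T\Big[4(l-1)\ln2\Delta E+3l-4l\ln g-2{\rm Li}_2(1-g)+2\ln g+j-2-\frac{\pi^2}3\Big]+\kappa\Big[\rho\,\frac{1-gj}{1-g}-cj\Big]. \tag{2.5}$$
The last term comes from the chirality-flipping form factors.

For the $c\ell$ dipole we continue $r\to-r-i0$ and take the real part. With $r=c/\rho$ and $l=(L+\ell_c)/2$,
$$\begin{aligned}V_c=T\Big[&4(l-1)\ln\frac{2\Delta E}{\sqrt\rho}+3l-4l\ln r+2{\rm Li}_2(-r)+2\ln r\ln(1+r)\\&-\ln r+\frac{2\ln r}{1+r}+3\ln\frac{\Lambda^2}{\rho}+\frac32+\frac{4\pi^2}3\Big].\end{aligned} \tag{2.6}$$

### 2.3 Hard emission

In the normalisation in which the Born term is $y_{b\nu}y_{c\ell}$, the squared radiative amplitudes are $e^2R_i$, with
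$$R_c=y_{b\nu}\Big[(y_{c\ell}+y_{c\gamma}+y_{\ell\gamma})\Big(\frac{4y_{c\ell}}{y_{c\gamma}y_{\ell\gamma}}-\frac{4\rho}{y_{c\gamma}^2}-\frac{4m^2}{y_{\ell\gamma}^2}\Big)+\frac{2(y_{c\gamma}+y_{\ell\gamma})^2}{y_{c\gamma}y_{\ell\gamma}}\Big], \tag{2.7}$$
$$\begin{aligned}R_b={}&y_{b\nu}y_{c\ell}\Big[\frac{4y_{b\ell}}{y_{b\gamma}y_{\ell\gamma}}-\frac4{y_{b\gamma}^2}-\frac{4m^2}{y_{\ell\gamma}^2}\Big]+2y_{b\nu}\Big[\frac{y_{c\gamma}y_{b\ell}}{y_{b\gamma}y_{\ell\gamma}}+\frac{y_{c\ell}+y_{c\gamma}}{y_{\ell\gamma}}-\frac{y_{bc}}{y_{b\gamma}}-\frac{2m^2y_{c\gamma}}{y_{\ell\gamma}^2}\Big]\\&+2y_{c\ell}\Big[\frac{\kappa}{y_{\ell\gamma}}+\frac{y_{\nu\gamma}-y_{b\nu}}{y_{b\gamma}}-\frac{y_{\nu\gamma}y_{b\ell}}{y_{b\gamma}y_{\ell\gamma}}+\frac{2y_{\nu\gamma}}{y_{b\gamma}^2}\Big].\end{aligned} \tag{2.8}$$
They follow by writing the amplitude as an eikonal term plus magnetic terms proportional to $\not\epsilon\not k$. The magnetic terms of the $b$ quark and of the lepton involve opposite photon helicities and do not interfere. The expression for general charges is given in [8].

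We parametrise the Dalitz plot of $b\to c\,\gamma\,(\ell\bar\nu)$ by
$$y_{c\gamma}=c\,\eta,\qquad y_{b\gamma}=g\,\eta,\qquad dy_{c\gamma}\,dy_{b\gamma}=\kappa\eta\,d\eta\,ds ,$$
with $c$ and $g$ as in (2.1). Then $2q\cdot k=\kappa\eta$ and $y_{bc}=1+\rho-\kappa-\kappa\eta$. In the rest frame of $q$, the charm momentum transverse to the photon obeys $\kappa p_T^2=D-cg\eta$. The physical region is therefore
$$s_-<s<s_+,\qquad 0<\eta<\eta_m=\frac{D}{cg}=\frac1g-\frac\rho c-1 . \tag{2.9}$$

In the same frame, $\xi=y_{\ell\gamma}/(\kappa\eta)$ is uniformly distributed on $(m^2/\kappa,1)$. The lepton momentum is $p_\ell=\xi q+(1-2\xi)k/\eta+p_{\ell\perp}$. It follows that
$$\begin{aligned}y_{b\nu}&=(1-\xi)(\sigma-c-c\eta)+\xi g-A,&\quad y_{\nu\gamma}&=(1-\xi)\kappa\eta,\\ y_{c\ell}&=(1-\xi)c+\xi(H-c-g\eta)+A,&\quad y_{b\ell}&=y_{c\ell}+\kappa+y_{\ell\gamma}.\end{aligned} \tag{2.10}$$
The azimuthal term $A=2p_{\ell\perp}\cdot p_{c\perp}$ has vanishing odd moments, and
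$$\langle A^2\rangle=2\xi(1-\xi)(D-cg\eta).$$
Besides polynomials, the average over $\xi$ requires only $\int d\xi/\xi=L$ and $\int d\xi\,m^2/(\kappa\xi^2)=1$.

The ratio of the three-body to the two-body phase space shows that the hard contribution to $L\Phi+\Psi_i$ is $\int ds\,d\eta\,\frac12\kappa\eta\langle R_i\rangle$. Inserting (2.10) into (2.7) and (2.8) gives
$$\frac{\kappa\eta}2\langle R_i\rangle=L\Big[\frac{2T}\eta+2c(\sigma-2c)+c(\sigma-3c)\eta-c^2\eta^2\Big]+\frac{E_i}{\eta}+\frac16\sum_{n=1}^3k_{i,n}\eta^{n-1}. \tag{2.11}$$
The coefficients of the soft pole are
$$\begin{aligned}E_b&=\frac{2\Omega_b}g-\frac{\kappa\Theta}{3g^2}+\sigma^2+2\kappa+\frac{\kappa^2}3-\Big(10\sigma-\frac{2\kappa}3\Big)c+\frac{28}3c^2,\\ E_c&=\frac{2\Omega_c}c-\frac{\kappa\rho\,\Theta}{3c^2}+\sigma^2+2\kappa\rho-\kappa^2-(10\sigma-2\kappa)c+\frac{28}3c^2,\end{aligned}$$
where
$$\Omega_b=\tfrac16\big[\sigma^3-3(3-\rho)\kappa^2-2\kappa^3\big],\qquad \Omega_c=\tfrac16\big[\sigma^3-3(1+\rho)\kappa^2+2\kappa^3\big].$$
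The regular coefficients are
$$\begin{aligned}k_{b,1}&=108c^2-(60\sigma-12\kappa)c+12\kappa-\frac{2\kappa}{g}\big[\rho\sigma+(7-\rho)\kappa+2\kappa^2\big],\\ k_{b,2}&=66c^2+(6\kappa-12\sigma)c+\kappa(6-2\rho-\kappa)-\frac{\kappa^2}{g}(5+\rho+2\kappa),\\ k_{c,1}&=108c^2-(60\sigma-24\kappa)c+12\kappa(\rho-\kappa)-\frac{2\kappa}{c}\big[\sigma+(1+5\rho)\kappa-2\kappa^2\big],\\ k_{c,2}&=66c^2+(18\kappa-12\sigma)c+\kappa(4-\kappa)+\frac{\kappa^2}{c}(\sigma+2\kappa),\\ k_{b,3}&=k_{c,3}=10c^2-2\kappa c-\kappa^2 .\end{aligned}$$

The soft cut corresponds to $\eta>2\Delta E/g$ for the $b\ell$ dipole and to $\eta>2\sqrt\rho\,\Delta E/c$ for the $c\ell$ dipole. Define
$$Y_s=\ln\frac{s_+}{s_-},\qquad Y_b=\ln\frac{1-s_-}{1-s_+},\qquad Y_c=Y_s+Y_b .$$
The integrals $N_i=\int ds\,T\ell_i$ are
$$\begin{aligned}N_b&=\Omega_bY_b+\frac\lambda{18}\big[-5\sigma^2+(13-17\rho)\kappa+22\kappa^2\big],\\ N_c&=\Omega_cY_c+\frac\lambda{18}\big[-5\sigma^2+(1-5\rho)\kappa+4\kappa^2\big].\end{aligned} \tag{2.12}$$
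Direct integration gives $\int ds\,E_i=2N_i-4T_0$. This is exactly the condition for $\Delta E$ to cancel against (2.5) and (2.6).

Let $\bar V_i$ be $V_i$ with the $\Delta E$ term dropped and $l$ replaced by $\ell_i/2$. After the $\eta$ integration,
$$\Phi=\int ds\Big[T\Big(2\ln\eta_m+\frac32\Big)+2c(\sigma-2c)\eta_m+\frac{c(\sigma-3c)}2\eta_m^2-\frac{c^2}3\eta_m^3\Big], \tag{2.13}$$
$$\Psi_b=\int ds\Big[E_b\ln\frac Dc+\bar V_b+\sum_n\frac{k_{b,n}\eta_m^n}{6n}\Big],\qquad \Psi_c=\int ds\Big[E_c\ln\frac D{\rho g}+\bar V_c+\sum_n\frac{k_{c,n}\eta_m^n}{6n}\Big]. \tag{2.14}$$

### 2.4 The last integration

We define
$$\Delta={\rm Li}_2(s_+)-{\rm Li}_2(s_-),\qquad \Sigma={\rm Li}_2(s_+)+{\rm Li}_2(s_-),\qquad \mathcal L(Y)={\rm Li}_2(1-e^{-Y})+\frac{Y^2}4 .$$
Let $x$ stand for $g$ or $c$. Its endpoint values $x_\pm$ have product $w$, sum $t$ and logarithmic ratio $Y$. We have $(w,t,Y)=(\kappa,G,Y_b)$ for $x=g$, and $(\kappa\rho,H,Y_c)$ for $x=c$. The integrals needed are
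$$\begin{gathered}\int ds\,\{x^{-1},x^{-2},x^{-3}\}=\Big\{Y,\ \frac\lambda w,\ \frac{\lambda t}{2w^2}\Big\},\\ \int ds\,\frac{\ln D}x=2Y\ln\lambda-2\mathcal L(Y),\qquad \int ds\,\frac{w\ln D}{x^2}=2\lambda\ln\lambda-tY,\\ \int ds\,p\ln D=(2\ln\lambda-2)\int ds\,p-\frac{p''\lambda^3}{36}\quad(p\text{ quadratic in }s),\\ \int ds\,\frac{\ell_b}c=-\int ds\,\frac{\ell_c}g=2\Delta+Y_s\ln\kappa,\\ \int ds\,\frac{\kappa\rho\,\ell_b}{c^2}=2\rho Y_s-HY_b,\qquad \int ds\,\frac{\kappa\,\ell_c}{g^2}=2Y_s-GY_c .\end{gathered} \tag{2.15}$$
Rational terms reduce to the first line by partial fractions, using $g-c=\kappa$. Polynomials multiplying $\ell_i$, $\ell_i^2$ or a dilogarithm are integrated by parts. In $\bar V_c$, the combination ${\rm Li}_2(-r)+\ln r\ln(1+r)$ has $s$-derivative $(\ln r)/s$. At $s=s_\pm$ it equals ${\rm Li}_2(s_\mp)+\frac12\ln^2s_\mp-\frac{\pi^2}6$.

We label the three terms of each integrand in (2.14) soft, virtual and hard (s, v, h). Their integrals are
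$$\begin{aligned}\Psi_b^{\rm s}&=(N_b-2T_0)\ln\frac{\lambda^4}{\kappa\rho}-\Omega_b\big[4\mathcal L(Y_b)-2\Delta-Y_s\ln\kappa\big]+\Pi_b^{\rm s},\\ \Psi_b^{\rm v}&=\Big(\frac{\lambda W_b}{36}-N_b+2T_0\Big)\ln\kappa-T_0\Big(\frac{\pi^2}3+\Sigma+Y_b^2\Big)+\Big(\Omega_b+2\kappa^2-\frac13\Big)\Delta+\Pi_b^{\rm v},\\ \Psi_c^{\rm s}&=(N_c-2T_0)\ln\frac{\lambda^4}{\kappa\rho^2}-\Omega_c\big[4\mathcal L(Y_c)+2\Delta+Y_s\ln\kappa\big]+\Pi_c^{\rm s},\\ \Psi_c^{\rm v}&=\Big(\frac{\lambda W_c}{18}-N_c+2T_0\Big)\ln\frac\kappa\rho+T_0\Big[3\ln\frac{\Lambda^2}\rho+\pi^2+\Sigma+\frac{\ln^2\rho+Y_s^2}4-Y_c^2\Big]\\&\quad-\Big(\Omega_c-3\rho^2+\frac{\rho^3}3\Big)\Big(\Delta+\frac{Y_s}2\ln\rho\Big)+\Pi_c^{\rm v},\end{aligned} \tag{2.16}$$
and $\Psi_i^{\rm h}=\Pi_i^{\rm h}$. Here
$$\begin{aligned}W_b&=-20+25\rho-11\rho^2+(4-23\rho)\kappa+34\kappa^2,\\ W_c&=-10+35\rho-\rho^2-(7-2\rho)\kappa+17\kappa^2 .\end{aligned}$$
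Each $\Pi$ has the form
$$\Pi=\frac{a\,Y_c+b\,Y_b}{36}+\frac{d\,\lambda}{216}. \tag{2.17}$$

For the $b\ell$ dipole, $a_b^{\rm v}=0$ and
$$\begin{aligned}a_b^{\rm s}&=22-54\rho+42\rho^2-10\rho^3-(36-48\rho-12\rho^2)\kappa-(54+102\rho)\kappa^2+68\kappa^3,\\ a_b^{\rm h}&=3\rho^2+7\rho^3+(24\rho+6\rho^2)\kappa+12\rho\kappa^2,\\ b_b^{\rm s}&=12(\kappa-\rho)\Theta,\\ b_b^{\rm v}&=21-78\rho+87\rho^2-30\rho^3-(60-96\rho+36\rho^2)\kappa-(363-162\rho)\kappa^2-96\kappa^3,\\ b_b^{\rm h}&=-16+48\rho-51\rho^2+9\rho^3+(78-108\rho)\kappa+(357-27\rho)\kappa^2+18\kappa^3,\\ d_b^{\rm s}&=172\sigma^2+(304+832\rho)\kappa-1196\kappa^2,\\ d_b^{\rm v}&=-246+654\rho-336\rho^2+(1410-1488\rho)\kappa+1824\kappa^2,\\ d_b^{\rm h}&=149-286\rho+77\rho^2-(1885-959\rho)\kappa-886\kappa^2 .\end{aligned}$$

For the $c\ell$ dipole, $b_c^{\rm v}=0$ and
$$\begin{aligned}a_c^{\rm s}&=12(1-\kappa)\Theta,\\ a_c^{\rm v}&=21-33\rho+51\rho^2-39\rho^3-(18-12\rho-6\rho^2)\kappa-(27+69\rho)\kappa^2+24\kappa^3,\\ a_c^{\rm h}&=-9-3\rho-48\rho^2+16\rho^3-(36\rho+6\rho^2)\kappa+(27+129\rho)\kappa^2-18\kappa^3,\\ b_c^{\rm s}&=10-42\rho+54\rho^2-22\rho^3-(48-24\rho)\kappa-(186-54\rho)\kappa^2-32\kappa^3,\\ b_c^{\rm h}&=-7+51\rho+(66-24\rho)\kappa+204\kappa^2,\\ d_c^{\rm s}&=172\sigma^2+(1264-128\rho)\kappa+100\kappa^2,\\ d_c^{\rm v}&=-120-264\rho-192\rho^2+(132-264\rho)\kappa-12\kappa^2,\\ d_c^{\rm h}&=185-16\rho+95\rho^2-(1417-977\rho)\kappa-346\kappa^2 .\end{aligned}$$

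### 2.5 Results

Let $X=\ln[\lambda^4/(\kappa^2\rho)]$. Integrating (2.13) and adding the three contributions to each $\Psi_i$, we obtain the functions in (2.3):
$$\Phi=T_0\Big(X-\frac43\Big)+\frac16\Big[(1-4\rho+\rho^2)\lambda-\sigma^3Y_b+\big(3\rho-1+3(1+\rho)\kappa^2-2\kappa^3\big)Y_s\Big], \tag{2.18}$$
$$\begin{aligned}\Psi_b={}&(N_b-2T_0)X-T_0\Big(\frac{\pi^2}3+\Sigma+Y_b^2\Big)-\Omega_b\big[4\mathcal L(Y_b)-3\Delta-Y_s\ln\kappa\big]\\&+\Big(2\kappa^2-\frac13\Big)\Delta+\frac{\lambda W_b}{36}\ln\kappa+\Pi_b,\end{aligned} \tag{2.19}$$
$$\begin{aligned}\Psi_c={}&(N_c-2T_0)X+T_0\Big[3\ln\frac{\Lambda^2}\rho+\pi^2+\Sigma+\frac{\ln^2\rho+Y_s^2}4-Y_c^2\Big]\\&-\Omega_c\big[4\mathcal L(Y_c)+3\Delta+Y_s\ln(\kappa\sqrt\rho)\big]+\rho^2\Big(3-\frac\rho3\Big)\Big(\Delta+\frac{Y_s}2\ln\rho\Big)\\&+\frac{\lambda W_c}{18}\ln\frac\kappa\rho+\Pi_c .\end{aligned} \tag{2.20}$$
Here $\Lambda=M_Z/m_b$, and $\Pi_{b,c}$ are given by (2.17) with
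$$\begin{aligned}a_b&=22-54\rho+45\rho^2-3\rho^3-(36-72\rho-18\rho^2)\kappa-(54+90\rho)\kappa^2+68\kappa^3,\\ b_b&=5-42\rho+60\rho^2-33\rho^3+(30-48\rho-36\rho^2)\kappa+(6+171\rho)\kappa^2-102\kappa^3,\\ d_b&=75+24\rho-87\rho^2-(171-303\rho)\kappa-258\kappa^2,\\ a_c&=24-60\rho+15\rho^2-23\rho^3-(18-12\rho+12\rho^2)\kappa-(36-48\rho)\kappa^2+30\kappa^3,\\ b_c&=3+9\rho+54\rho^2-22\rho^3+18\kappa+(18+54\rho)\kappa^2-32\kappa^3,\\ d_c&=237-624\rho+75\rho^2-(21-585\rho)\kappa-258\kappa^2 .\end{aligned} \tag{2.21}$$
At the endpoint the correction behaves as $\lambda\ln\lambda$, so the moments need no regularisation. As a reference value, $\rho=0.073$, $\kappa=0.32684$ and $\Lambda=1$ give $6\Phi=-0.744$ and $2\Psi_b+4\Psi_c=5.701$.

### 2.6 Checks

The numbers in this paper were obtained by hand from the formulas, using low-order Gaussian quadrature. They play no role in the derivation.

*Collinear logarithm.* Substituting $\kappa'=\kappa(1+\eta)$ and $c'=c(1+\eta)$ in (2.11) gives
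$$\Phi(\kappa)=\int_\kappa^{\kappa_{\max}}\frac{d\kappa'}{\kappa'}\,P_{ee}\Big(\frac\kappa{\kappa'}\Big)T_0(\kappa'),\qquad P_{ee}(z)=\Big[\frac{1+z^2}{1-z}\Big]_+ , \tag{2.22}$$
with $\kappa_{\max}=(1-\sqrt\rho)^2$. This is the form required by collinear factorisation. It implies that $\ln m$ cancels in the total width.

*Massless charm.* All powers of $\ln\rho$ cancel in (2.18)–(2.20) as $\rho\to0$. In this limit the integrals over $0<\kappa<1$ are
$$\int\Phi\ln\kappa=\frac5{48}-\frac{\pi^2}{36},\qquad\int\Psi_b=\frac5{12}-\frac{\pi^2}{18},\qquad\int\Psi_c=\frac23+\frac{\pi^2}{36}+\frac14\ln\Lambda^2 .$$
The $b\ell$ dipole thus corrects the width by $\frac\alpha\pi(\frac{25}8-\frac{\pi^2}2)$, which is the muon-decay result [15].

The $c\ell$ dipole gives $\frac\alpha\pi(\frac{37}8+\frac32\ln\Lambda^2)$. This can be compared with the known correction to a scalar decay into massless fermions [16]. Its $\overline{\rm MS}$ form $\frac{17}4+\frac32\ln(\mu^2/s)$ becomes $3+\frac32\ln(\Lambda^2/s)$ with our regulator. Averaging over the weight $12s(1-s)^2$, for which $\langle\ln s\rangle=-\frac{13}{12}$, gives the same value.

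*Massive charm.* The total width of each dipole also follows from results that do not use Secs. 2.2–2.4. For $b\ell$ it is the $b\to u\tau\bar\nu$ width [17] with $m_\tau\to m_c$. For $c\ell$ it is the correction to the heavy-light scalar spectral function [18], averaged with the weight $(1-s)^2(s-\rho)^2/s$. We quote relative corrections in units of $\alpha/\pi$, at $\Lambda=1$.

For $\rho=0.073$ these results give
$$\tfrac13(-1.745)+\tfrac23(6.163)=3.527 .$$
Integrating (2.18)–(2.20) over $\kappa$ also gives $3.527$.

For $\rho=0.057$ the same independent route, with the $bc$ dipole taken from [19], gives
$$\tfrac13(-1.760)+\tfrac23(5.955)-\tfrac29(-1.352)=3.684 .$$
The Monte Carlo result of [8] is $5.516(14)-\frac{11}6=3.683(14)$. This confirms the dipole weights and the electroweak normalisation.

## 3 Impact on the $q^2$ moments

Let $Q_1=\langle q^2\rangle$ and $Q_{2,3}=\langle(q^2-Q_1)^{2,3}\rangle$ be the normalised moments for $q^2>q^2_{\rm cut}$. Write the spectrum as $f_0+\delta f$, and let $z=q^2-Q_1$. To first order,
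$$\delta Q_i=\frac{\int h_i\,\delta f}{\int f_0},\qquad h_1=z,\quad h_2=z^2-Q_2,\quad h_3=z^3-3Q_2z-Q_3, \tag{3.1}$$
where the $Q_i$ in $h_i$ take their tree-level values and the integrals run above the cut. Any constant multiple of $T_0$ drops out. In particular, neither the short-distance logarithm nor the Coulomb term proportional to $\pi^2$ affects the moments, although these two dominate the correction to the width.

We write
$$\delta Q_i=\frac\alpha\pi\Big[Q_i^{\rm log}\ln\frac{m_b^2}{m_\ell^2}+Q_i^{\rm const}\Big]. \tag{3.2}$$
Table 1 uses the inputs of Table 1 of [3], namely $m_b=4.8$ GeV and $\rho=0.073$. The small $bc$ contribution is taken from that table.

The integrals were evaluated with five Gauss nodes in $\sqrt{\kappa_{\max}-\kappa}$, correcting analytically for the endpoint logarithm. For the higher cut, the smooth part of the integrand was interpolated. The same rule reproduces the tree-level values of $Q_1$ in [3] to five digits. The last digit of each entry in Table 1 should be regarded as approximate.

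| $q^2_{\rm cut}$ | $i$ | $Q_i^{\rm log}$ | $Q_i^{\rm const}$ | $\delta Q_i\,(e)$ | $\delta Q_i\,(\mu)$ | $\frac\alpha\pi Q_i^{\rm const}$ | BLM [3] |
|---|---|---|---|---|---|---|---|
| 2 | 1 | −2.08 | 6.92 | −0.072 | −0.021 | 0.016 | 0.010 |
| 2 | 2 | −3.04 | 9.76 | −0.107 | −0.031 | 0.023 | 0.039 |
| 2 | 3 | 8.47 | −28.9 | 0.293 | 0.083 | −0.067 | 0.044 |
| 8 | 1 | −0.677 | 2.18 | −0.024 | −0.0069 | 0.0051 | 0.0098 |
| 8 | 2 | −0.537 | 1.67 | −0.019 | −0.0056 | 0.0039 | 0.0086 |
| 8 | 3 | 0.374 | −1.33 | 0.013 | 0.0035 | −0.0031 | −0.0052 |

**Table 1.** QED corrections to the central moments for $\alpha=1/137.036$, in GeV to the appropriate power. The last column is the on-shell $O(\alpha_s^2\beta_0)$ term for $\alpha_s(m_b)=0.219$ and $\beta_0=25/3$.

In every row $Q_i^{\rm const}/Q_i^{\rm log}$ lies between $-3.1$ and $-3.6$. The effective scale of the collinear logarithm is thus about $0.2\,m_b$, well below $m_b$. Keeping only $\ln(m_b^2/m_\ell^2)$ overestimates the correction by about 20% for electrons and by 70–90% for muons.

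The constant terms are comparable to the BLM corrections in all six cases. We can also compare them with the tree-level sensitivity to $\rho_D^3$ given in [3]. At $q^2_{\rm cut}=2$ GeV², their effects on $Q_1$, $Q_2$ and $Q_3$ equal those of shifts in $\rho_D^3$ by $-0.017$, $-0.004$ and $+0.003$ GeV³. The uncertainty on $\rho_D^3$ in the fit of [3] is $0.019$ GeV³.

These numbers are not shifts of the fitted parameters. Where radiation has already been subtracted from the data with PHOTOS, only the difference between (3.2) and that subtraction should be applied. This is the procedure followed in [3] for the lepton energy moments.

The result extends directly to leptons recombined with photons in a cone of half-angle $\delta$ in the $b$ rest frame, for $m/E_\ell\ll\delta\ll1$. We use the standard quasi-collinear emission probability [20], $E_\ell=g/2$ and (2.12). In the small-cone approximation one must add to (2.3)
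$$-12\Gamma_0\frac{\alpha}{2\pi}\int_0^1dz\Big[\frac1zK\Big(z,\frac\kappa z\Big)-K(z,\kappa)\Big],$$
$$K(z,\kappa)=\frac{1+z^2}{1-z}\Big[T_0\ln\frac{z^2\kappa\,\delta^2}{4m^2}+N_b\Big]-\frac{2z}{1-z}\,T_0 ,$$
with $K=0$ for $\kappa>\kappa_{\max}$. By (2.22), the lepton mass cancels in the sum.

## 4 Summary and outlook

We have derived in closed form the complete $O(\alpha)$ correction to the partonic $q^2$ spectrum in $\bar B\to X_c\ell\bar\nu$, with the full dependence on the charm mass. It adds a missing order to the prediction of the $q^2$ moments with a lower cut. The terms beyond the collinear logarithm are numerically comparable to the two-loop BLM corrections, so they are relevant at the accuracy of present calculations.

We have not performed a global fit and do not quote a new value of $|V_{cb}|$. That step requires the size of the radiative subtraction applied to each measured $q^2$ moment, and it would be useful for the experiments to publish it.

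Our calculation is restricted to leading power. The collinear logarithm in the power corrections follows from (2.22) by replacing $T_0$ with the corresponding term of the heavy quark expansion. As pointed out in [8], however, photon exchange between the lepton and the hadrons can induce non-logarithmic corrections already at $O(\alpha\Lambda_{\rm QCD}/m_b)$. These are not included here.
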